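\documentclass[aps,prd,twocolumn,nofootinbib,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{The gravitational wave afterglow of neutron star mergers\\ beyond the Cowling approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The secular $f$-mode instability of a long-lived merger remnant produces a gravitational wave afterglow, whose strength has been computed for three stars in the Cowling approximation. Starting from published fits to the fully relativistic spectrum, we derive a closed-form lower bound on its signal-to-noise ratio. The bound covers a whole class of equations of state, applies to finite observation times, and lets the mode amplitude and the competing torques vary freely within stated limits. Remnants born at mass shedding with up to $1.09$ times the maximum nonrotating mass sweep down to $120$\,Hz before they can collapse. With the saturation energy used previously and weak competing torques, such a remnant of $2.5M_\odot$ at $20$\,Mpc gives a signal-to-noise ratio of at least $8.7$ in Advanced LIGO and $111$ in the Einstein Telescope. The matched-filter reach of the latter is at least $440$\,Mpc, which doubles the volume accessible with the loudest earlier signal. An upper bound shows that this gain is not available for dipole fields of $10^{14}$\,G.
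\end{abstract}

\maketitle

\section{Introduction}

Third-generation detectors will record many binary neutron star mergers, and each inspiral will tell us when and where to look for radiation from the remnant. A remnant that escapes early collapse is expected to settle into uniform rotation near the mass-shedding limit. Its counter-rotating $f$-mode is then dragged forward and grows through the Chandrasekhar-Friedman-Schutz (CFS) mechanism \cite{Chandra,FS}. The resulting afterglow lasts far longer than the merger itself.

Early models of this signal used Newtonian ellipsoids with deformations of order unity, whose frequency sweeps down toward zero \cite{LaiShapiro,Corsi}. Relativistic stars with small saturation amplitudes were evolved in \cite{Passamonti}. Doneva, Kokkotas and Pnigouras \cite{DKP} applied that scheme to three supramassive remnants, keeping the spacetime fixed (the Cowling approximation) and the mode energy at $10^{-6}Mc^2$. They found a signal-to-noise ratio (S/N) above eight at $20$\,Mpc for Advanced LIGO and about ten times more for the Einstein Telescope (ET), and they quoted an ET reach of about $200$\,Mpc. The Cowling approximation, however, makes the unstable region too small \cite{Zink}. Frequencies in full general relativity are now known over a wide range of models \cite{KK,Kruger}, and growth times have recently been obtained for stars of nonrotating mass up to $1.8M_\odot$ \cite{GaoShibata,Thakur}. To our knowledge the S/N of the afterglow has not been calculated from these results.

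In this paper we bound it analytically. We show that the lighter remnants survive until their signal has crossed the most sensitive band of the detectors, and that they must lose a minimum angular momentum in every frequency interval on the way. We then identify the faintest signal compatible with these facts. The relation between S/N and radiated angular momentum that we use is due to Blandford and was developed for $r$-modes in \cite{Owen98,OwenLindblom}. The bound on the frequency drift, the survival condition and the resulting bounds on the afterglow are new.

\section{The unstable band in full general relativity}

We describe the remnant by a sequence of cold, uniformly rotating equilibria of fixed baryon mass, with gravitational mass $M$, angular momentum $J$, angular velocity $\Omega$ and moment of inertia $I=J/\Omega$. Along the sequence $c^2dM=\Omega\,dJ$ \cite{Book}. With $\bar M=M/M_\odot$ and $I_{45}=I/10^{45}\,{\rm g\,cm^2}$ we define
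\begin{equation}
x=\frac{\bar M\Omega}{10^3\,{\rm s^{-1}}},\qquad
\eta=\sqrt{\frac{\bar M^3}{I_{45}}},\qquad
\chi=\frac{cJ}{GM^2},
\end{equation}
as well as $q=d\ln\Omega/d\ln J$ and $\mu=d\ln M/d\ln J$. These definitions give
\begin{equation}\label{eq:ident}
x=8.80\,\chi\eta^2,\qquad
\mu=5.60\times10^{-4}\,\frac{x^2}{\eta^2}=\frac{\chi^2}{\bar I},
\end{equation}
where $\bar I=c^4I/(G^2M^3)=23.06/\eta^2$.

For the inertial-frame frequency $\nu$ of the $l=m=2$ mode we use Eq.~(6) of Kr\"uger and Kokkotas \cite{KK}. We reverse its sign, so that the unstable mode has $\nu>0$:
\begin{align}
\nu&=\frac{F(x,\eta)}{\bar M}\,{\rm kHz},\label{eq:fit}\\
F&=2.14+0.201x+(b_0-b_1\eta)x^2-3.42\eta,\nonumber
\end{align}
with $b_0=7.68\times10^{-3}$ and $b_1=1.75\times10^{-3}$. This is a fit to about 500 models with a dynamic spacetime, constructed to apply to supramassive stars as well. Its stated accuracy is $20\%$ in general and $5\%$ above $500$\,Hz. The inequalities below are derived from the fit and inherit its errors.

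In place of an equation of state (EoS) we make two assumptions about the sequence.
\begin{itemize}
\item[(i)] $1.6\le\eta\le2.2$, so that $4.76\le\bar I\le9.01$. At $2.5M_\odot$ this allows $I_{45}$ between about $3.2$ and $6.1$.
\item[(ii)] The moment of inertia does not increase as the star loses angular momentum, that is, $q\le1$.
\end{itemize}
Negative $q$ is allowed, so supramassive stars may spin up as they approach collapse.

Our first result limits how fast the frequency can drift. For $0\le F\le2.5$,
\begin{equation}\label{eq:slope}
s\equiv I\,\frac{d\nu}{dJ}\le0.40,
\qquad s\ge0.14\ \text{ if also }q\ge0 .
\end{equation}

To derive it, note that $d\ln x/d\ln J=q+\mu$ and $d\ln\eta/d\ln J=(3\mu+q-1)/2$. Differentiating Eq.~\eqref{eq:fit} gives
\begin{equation}\label{eq:s}
s=qF_x+(1-q)P-\Lambda,
\end{equation}
where subscripts denote partial derivatives and, with $y=x/\eta$,
\begin{align}
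P&=-\frac{\eta F_\eta}{2x}=\frac{1.71}{y}+\frac{b_1}{2}\,y\eta^2,\\
\Lambda&=\mu\,(3P+F/x-F_x)\nonumber\\
&=5.60\times10^{-4}\,y\left[\frac{2.14}{\eta}+1.71+(2.5b_1\eta-b_0)\eta y^2\right].
\end{align}
We bound the three terms in turn. Since $F$ is quadratic in $x$,
\begin{equation}
F_x^2=0.201^2+4(b_0-b_1\eta)(F+3.42\eta-2.14).
\end{equation}
The right-hand side increases with $F$ and is concave in $\eta$. Its minimum lies at $(F,\eta)=(0,1.6)$ and its maximum at $(2.5,2.14)$, so that
\begin{equation}\label{eq:Fx}
0.324<F_x<0.402 .
\end{equation}

On the interval (i), the cubic $F(7.9\eta,\eta)$ decreases from $-0.012$ and the cubic $F(12.3\eta,\eta)$ increases from $2.51$. As $F$ increases with $x$, it follows that $7.9<y<12.3$. In this range $P$ decreases with $y$ and increases with $\eta$, and the square bracket in $\Lambda$ lies between $2.5$ and $3.7$. Hence
\begin{equation}
0.166<P<0.25,\qquad 0.011<\Lambda<0.026 .
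\end{equation}
In particular $F_x>P$, so $s$ increases with $q$. Setting $q=1$ and $q=0$ in Eq.~\eqref{eq:s} gives $s<0.391$ and $s>0.14$, which establishes Eq.~\eqref{eq:slope}.

Most of the S/N will be collected at $F\le1$. There the same steps give $s<0.361$, so the value $0.40$ leaves a margin of $10\%$. A rough check without the fit is also possible. Along the SLy4 sequence of nonrotating mass $1.8M_\odot$ in \cite{Thakur}, $\nu$ rises from zero to $381$\,Hz at $\Omega\simeq7.4\times10^3\,{\rm s^{-1}}$. A similar star becomes unstable at $\chi=0.564$ \cite{GaoShibata}, which suggests $\Delta\ln J\simeq0.2$ up to mass shedding. The mean slope is then $s\simeq0.26$.

Let us now determine how far the frequency falls before collapse. As in \cite{DKP} the star starts at mass shedding, for which we take $\chi=0.70$. Our reference remnant is born with $M_0=2.5M_\odot$ and $I_{45}\le4.1$, so that Eq.~\eqref{eq:fit} gives an initial frequency above $1.01$\,kHz. We follow it through the band between
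\begin{equation}
\nu_0=1\,{\rm kHz}\quad\text{and}\quad\nu_1=120\,{\rm Hz},
\end{equation}
in which $F\le2.5$.

From $d\ln\chi=(1-2\mu)\,d\ln J$ and Eq.~\eqref{eq:ident}, $\chi$ decreases during the spin-down and $d\ln M/d\chi=\chi/(\bar I-2\chi^2)$. Integrating with $\bar I\ge4.76$ yields
\begin{equation}\label{eq:Mlow}
\frac{M}{M_0}\ge\left(\frac{3.78}{4.76-2\chi^2}\right)^{1/4}.
\end{equation}
On a curve of constant $F$ we have $d\ln x/d\ln\eta=2P/F_x$, which lies between $0$ and $2$. On each such curve, therefore, $x$ is largest and $\chi\propto x/\eta^2$ is smallest at $\eta=2.2$. For $F=0$ these extreme values are $x=19.52$ and $\chi=0.458$. As long as the mode is unstable we thus have $\chi\ge0.458$ and
\begin{equation}\label{eq:I1}
M\ge2.415M_\odot,\qquad I\ge I_1=2.9\times10^{45}\,{\rm g\,cm^2}.
\end{equation}
As long as $\nu\ge\nu_1$ we have $F>0.288$, and the same argument gives $\chi>0.477$.

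Collapse sets in at the turning-point line. Breu and Rezzolla \cite{Breu} found that this line is described, nearly independently of the EoS, by
\begin{equation}\label{eq:BR}
\frac{M_{\rm crit}}{M_{\rm TOV}}=1+0.1316\left(\frac{\chi}{\chi_K}\right)^2+0.0711\left(\frac{\chi}{\chi_K}\right)^4 .
\end{equation}
Here $M_{\rm TOV}$ is the maximum nonrotating mass, and we set the mass-shedding value to $\chi_K=0.70$. In the unstable region $\bar I-2\chi^2<9$, so $M\le M_0\exp[-(0.49-\chi^2)/18]$. Also $d\ln M_{\rm crit}/d\chi^2>0.22>1/18$, so the resulting lower bound on $M_{\rm crit}/M$ is weakest at $\chi=0.477$, where it equals $1.092\,M_{\rm TOV}/M_0$. Consequently the star cannot collapse while $\nu\ge\nu_1$ if
\begin{equation}\label{eq:survive}
M_0\le1.09\,M_{\rm TOV}.
\end{equation}

For the reference remnant this requires $M_{\rm TOV}\ge2.3M_\odot$. The condition includes supramassive stars: by Eq.~\eqref{eq:Mlow} a complete spin-down removes at most $5.6\%$ of the mass, so remnants with $M_0>1.06M_{\rm TOV}$ have no nonrotating limit. The signals of the three models in \cite{DKP}, by contrast, all stay above $360$\,Hz.

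\section{Spin-down and signal-to-noise ratio}

Let $E$ be the energy of the mode in the corotating frame, $\sigma_c=2\Omega-2\pi\nu$ its angular frequency in that frame, and $\gamma$ the rate at which radiation drives its amplitude. The canonical angular momentum of the mode is $-2E/\sigma_c$ \cite{FS,Book}, which is negligible compared with $J$. The waves carry off $2\gamma$ times its magnitude per unit time, so
\begin{equation}\label{eq:Jdot}
\frac{dJ}{dt}=-N_f-N_{\rm ext},\qquad N_f=\frac{4\gamma E}{\sigma_c}.
\end{equation}
The torque $N_{\rm ext}$ collects magnetic braking, winds and all other unstable modes. We place $t=0$ at saturation, with $\nu(0)\ge\nu_0$, and assume the following while $\nu\ge\nu_1$.
\begin{itemize}
\item[(iii)] $E\ge\alpha Mc^2$ and $\gamma\ge C\nu^5$, with constants $\alpha$ and $C$.
\item[(iv)] $0\le N_{\rm ext}\le N_*$, with a constant $N_*$.
\end{itemize}
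The time dependence of $E$ and $N_{\rm ext}$ is otherwise arbitrary.

The fifth power is characteristic of quadrupole radiation. Thakur \cite{Thakur} finds that it holds within a factor of two for 18 fully relativistic models, with $C=3.75\times10^{-16}\,{\rm s^4}$. We adopt this value, which is an extrapolation in both mass and frequency. It is supported by the estimate $\gamma\simeq0.0218\,GMR^2(2\pi\nu)^5/(c^5\Delta)$ of \cite{GaoShibata}, where $R$ is the equatorial radius and $\Delta$ is half the splitting of the two $f$-mode branches. For $M=2.4M_\odot$, $R=12$\,km and $\Delta/2\pi=2$\,kHz this gives $C=3.2\times10^{-16}\,{\rm s^4}$.

Because $F_x>1/\pi$ whenever $F\ge0$, the combination $2x-2\pi F$ is largest at $F=0$, where it is at most $39.05$. Thus $\sigma_c<1.62\times10^4\,{\rm s^{-1}}$ and, in cgs units,
\begin{equation}\label{eq:a}
N_f\ge a\nu^5,\qquad a=4.0\times10^{29}\,\frac{\alpha}{10^{-6}} .
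\end{equation}
The evolution will depend on two combinations,
\begin{equation}
k=\frac{0.40\,a}{I_1},\qquad \nu_c=\left(\frac{N_*}{a}\right)^{1/5}.
\end{equation}
Above the frequency $\nu_c$ the $f$-mode is certain to dominate the spin-down.

We use the matched-filter S/N of one right-angled interferometer, averaged in the square over sky position and source orientation. For a slowly drifting signal, $(S/N)^2=2\int\langle h^2\rangle\,dt/S_h(\nu)$, where $S_h$ is the one-sided noise spectrum. A source of luminosity $L$ at distance $d$ has $\langle h^2\rangle=GL/(5\pi^2c^3d^2\nu^2)$, and an $m=2$ wave has $L=\pi\nu N_f$. This gives the known relation \cite{Owen98,OwenLindblom}
\begin{equation}\label{eq:snr}
\left(\frac SN\right)^2=K\int\frac{N_f\,dt}{\nu S_h(\nu)},\qquad K=\frac{2G}{5\pi c^3d^2},
\end{equation}
which needs no weak-field approximation for the source. We neglect cosmological redshift.

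We can now state the main result. Let $u(t)$ solve
\begin{equation}\label{eq:u}
\frac{du}{dt}=-k\,(u^5+\nu_c^5),\qquad u(0)=\nu_0,
\end{equation}
and let $t_1$ be the time at which $u=\nu_1$. Suppose that $\nu^4/S_h(\nu)$ is nondecreasing above $\nu_1$. Then every evolution obeying (i)--(iv) and Eq.~\eqref{eq:survive} has accumulated, by any time $t\le t_1$,
\begin{equation}\label{eq:main}
\left(\frac SN\right)^2\ge\frac{GI_1}{\pi c^3d^2}\int_{u(t)}^{\nu_0}\frac{\nu^4\,d\nu}{(\nu^5+\nu_c^5)\,S_h(\nu)} .
\end{equation}

A larger amplitude makes the star brighter, but it also brings it sooner to low frequencies, where it is faint. To separate these effects we introduce a new time variable,
\begin{equation}
\theta=\int_0^t\lambda\,dt',\qquad\lambda=\frac{N_f}{a\nu^5}\ge1 .
\end{equation}
Since $\lambda\ge1$, the total torque obeys $N_f+N_{\rm ext}\le\lambda a(\nu^5+\nu_c^5)$. Equations \eqref{eq:slope}, \eqref{eq:I1} and \eqref{eq:Jdot} then give, for either sign of $s$,
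\begin{equation}\label{eq:ineq}
\frac{d\nu}{d\theta}\ge-k\,(\nu^5+\nu_c^5)\qquad(\nu_1\le\nu\le\nu_0).
\end{equation}
Define $\Theta(\nu)=\int_\nu^{\nu_0}d\nu'/[k(\nu'^5+\nu_c^5)]$ for $\nu\le\nu_0$, and $\Theta=0$ above $\nu_0$. By Eq.~\eqref{eq:u}, $\Theta(u(\theta))=\theta$. Along the actual evolution $\Theta$ starts at zero, and Eq.~\eqref{eq:ineq} gives $d\Theta/d\theta\le1$. Hence $\nu(\theta)\ge u(\theta)$. In particular the frequency cannot reach $\nu_1$, and the star cannot collapse, before $\theta=t_1$.

In the new variable the integrand of Eq.~\eqref{eq:snr} is $a\nu^4\,d\theta/S_h(\nu)$. The variable $\theta$ reaches the value $t$ no later than the time $t$, so
\begin{equation}
\left(\frac SN\right)^2\ge Ka\int_0^t\frac{\nu^4\,d\theta}{S_h(\nu)}
\ge Ka\int_0^t\frac{u^4\,d\theta}{S_h(u)} .
\end{equation}
Changing the variable to $u$ and using $Ka/k=GI_1/(\pi c^3d^2)$ completes the derivation of Eq.~\eqref{eq:main}. Equality holds when $N_f=a\nu^5$, $N_{\rm ext}=N_*$ and $d\nu/dJ=0.40/I_1$. The chirp $u(t)$ is therefore the faintest signal allowed by these three limits.

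To evaluate the bound we take $S_h=S_0(1+\nu^2/\nu_d^2)$. We use $S_0=1.4\times10^{-47}\,{\rm Hz^{-1}}$ and $\nu_d=1000$\,Hz for Advanced LIGO, and $S_0=5.5\times10^{-50}\,{\rm Hz^{-1}}$ and $\nu_d=380$\,Hz for ET. In our band these curves follow the design fits of \cite{Ajith} and \cite{Mishra} to within $10\%$. Put $w(\nu)=(\nu^5+\nu_c^5)^{1/5}$. Then $\nu^4d\nu/(\nu^5+\nu_c^5)=dw/w$ and $S_h(\nu)\le S_h(w)$, so that
\begin{equation}\label{eq:closed}
\left(\frac SN\right)^2\ge\frac{GI_1}{2\pi c^3d^2S_0}\,
\ln\frac{1+\nu_d^2/w(u)^2}{1+\nu_d^2/w(\nu_0)^2}.
\end{equation}
At $20$\,Mpc the prefactor is $21.4$ for Advanced LIGO and $5.46\times10^3$ for ET. Equation \eqref{eq:u} implies $u\le(\nu_0^{-4}+4kt)^{-1/4}$, and so $t_1<2.2\times10^7$\,s for $\alpha=10^{-6}$.

Let us relate $\nu_c$ to the two torques considered in \cite{DKP}. The dipole torque is $B^2R^6\Omega^3/(6c^3)$ \cite{Passamonti}. An $r$-mode of energy $\alpha_rMc^2$ exerts a torque of the same form as $N_f$, with a corotating frequency of about $0.6\Omega$ and a growth rate $0.0293\,GMR^4\Omega^6/c^7$ \cite{GaoShibata}. For $R=12$\,km and $\Omega=10^4\,{\rm s^{-1}}$,
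\begin{equation}\label{eq:nuc}
\nu_c\simeq136\,{\rm Hz}\left[\frac{(B/10^{12}\,{\rm G})^2+15\,(\alpha_r/10^{-10})}{\alpha/10^{-6}}\right]^{1/5}.
\end{equation}
Even at $10^{14}$\,G, a delay of $100$\,s for cooling and linear growth lowers the initial frequency by less than $3$\,Hz, which is consistent with $\nu(0)\ge\nu_0$. The resulting bounds are listed in Table~\ref{tab:snr}.

\begin{table}[t]
\caption{Lower bounds from Eq.~\eqref{eq:closed} for the reference remnant, with $u=120$\,Hz, $\alpha=10^{-6}$ and $d=20$\,Mpc. The second column gives a torque that leads to approximately this $\nu_c$. The reach is the distance at which ET has $S/N=5$, the threshold of \cite{DKP}.}
\label{tab:snr}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\nu_c$ (Hz) & Example & aLIGO & ET & Reach (Mpc)\\
\hline
0 & none & 8.7 & 111 & 440\\
140 & $B=10^{12}$\,G & 8.1 & 100 & 400\\
240 & $\alpha_r=10^{-10}$ & 6.8 & 77 & 310\\
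350 & $B=10^{13}$\,G & 5.7 & 59 & 230\\
860 & $B=10^{14}$\,G & 2.2 & 18 & 70\\
\end{tabular}
\end{ruledtabular}
\end{table}

A fair comparison with \cite{DKP} must use the same noise curves. We therefore spread the largest angular momentum loss quoted there, $8\times10^{48}\,{\rm g\,cm^2/s}$, uniformly over the lowest band quoted there, $360$--$810$\,Hz, with no competing torque. Equation \eqref{eq:snr} gives $S/N=8.1$ for Advanced LIGO and $86$ for ET, in agreement with the reported values. The corresponding reach is $340$\,Mpc. Our lower bound exceeds it by a factor of $1.3$ in distance and by more than two in volume, and it remains above it for $\nu_c\lesssim200$\,Hz.

These numbers depend weakly on the inputs. A less compact remnant, with $I_1=4\times10^{45}\,{\rm g\,cm^2}$ and $\nu_0=600$\,Hz, gives at least $9.3$ and $124$ in the first row. Halving $C$ lowers the ET entry of the reference remnant from $111$ to $107$ for one year of observation. Lowering $\alpha$ to $10^{-9}$ still leaves $33$.

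The same relations give two upper bounds. First, if the star does not spin up, then $s\ge0.14$ and $I_{45}\le4.1$. For any amplitude, the S/N collected in our band then exceeds the first row of the table by at most a factor $[(0.40/0.14)(4.1/2.9)]^{1/2}\simeq2$.

Second, suppose that the competing torque is really present, so that $N_f/N_{\rm ext}\le(\nu/\nu_c)^5$. The mode then carries at most a fraction $\nu^5/(\nu^5+\nu_c^5)$ of each $dJ$. Using $S_h\ge2S_0\nu/\nu_d$ and $\max_z z^3/(1+z^5)<0.511$ in Eq.~\eqref{eq:snr}, we find for any frequency track
\begin{equation}\label{eq:ceiling}
\left(\frac SN\right)^2\le0.256\,\frac{K\nu_d\,\Delta J}{S_0\nu_c^2},
\end{equation}
where $\Delta J$ is the angular momentum lost while the mode is unstable. From $\chi\ge0.458$ and Eq.~\eqref{eq:I1}, $\Delta J\le1.5\times10^{49}\,{\rm g\,cm^2/s}$, whether or not the star collapses early. For $\nu_c=860$\,Hz the S/N at $20$\,Mpc is then below $5.6$ for Advanced LIGO and below $55$ for ET. With the growth rate and dipole torque adopted here, the value of eight found in \cite{DKP} cannot persist up to $10^{14}$\,G.

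Finally, we check that viscosity is compatible with (iii). This is an order-of-magnitude estimate and is not used in the bounds. The mode extracts rotational energy at the rate $\Omega N_f$ and radiates $\pi\nu N_f$. The difference, $2\gamma E$, is dissipated by whatever saturates the mode, as is known for $r$-modes \cite{Alford}. It is much larger than the shear heating included in \cite{Passamonti,DKP}. At $120$\,Hz we have $\gamma\simeq10^{-5}\,{\rm s^{-1}}$, and the heating rate is $8\times10^{43}$\,erg/s. With the modified Urca luminosity of \cite{Passamonti} at a density $\rho=10^{15}\,{\rm g\,cm^{-3}}$, this holds the star at $3\times10^9$\,K, above the superfluid transition adopted there. The bulk viscosity $\zeta$ of the same reference gives a damping rate of order $\zeta/(\rho R^2)\simeq2\times10^{-7}\,{\rm s^{-1}}$, and shear damping is weaker still. The ratio of bulk damping to driving scales as $\gamma^{-1/4}$, so it is smaller at higher frequencies.

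\section{Concluding discussion}

We have obtained a closed-form lower bound on the $f$-mode afterglow that does not use the Cowling approximation, a particular EoS, or a constant saturation amplitude. It applies to remnants born with up to $1.09M_{\rm TOV}$. These stars cross the whole band down to $120$\,Hz and lose angular momentum at a rate of at least $2.5I$ per unit decrease in frequency. When other torques are weak, even the faintest such signal is louder than the loudest signal of \cite{DKP} evaluated with the same noise curves, and ET can see it in twice the volume. More than three quarters of our bound on $(S/N)^2$ for ET comes from below $400$\,Hz. For the limiting chirp this part arrives days to months after the merger and follows $\nu\propto t^{-1/4}$, so searches should extend to such times.

The improvement has definite limits. The inequalities follow from assumptions (i)--(iv) and from the fits \eqref{eq:fit} and \eqref{eq:BR}, and a direct calculation of $C$ at remnant masses is still missing. We have not derived the saturation energy. We used $10^{-6}Mc^2$ to compare with \cite{DKP}, but mode coupling may lower it by orders of magnitude as the star cools \cite{PK}. Equation \eqref{eq:closed} covers that case through $k$ and $\nu_c$.

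The gain in S/N is established only for $\nu_c\lesssim200$\,Hz. This requires a dipole field below about $3\times10^{12}$\,G and weak competing modes, including the $l=m=3$ $f$-mode, which grows faster than the quadrupole close to the neutral point of the latter \cite{Thakur}. For strong braking our results bracket the signal and reduce the earlier estimate. Lastly, like \cite{DKP}, we have quoted ideal matched-filter distances. Practical searches for long transients need a considerably higher S/N \cite{LVC}, and designing one for this chirp is the natural next step.

\begin{thebibliography}{99}
\bibitem{Chandra} S. Chandrasekhar, Phys. Rev. Lett. \textbf{24}, 611 (1970).
\bibitem{FS} J. L. Friedman and B. F. Schutz, Astrophys. J. \textbf{222}, 281 (1978).
\bibitem{LaiShapiro} D. Lai and S. L. Shapiro, Astrophys. J. \textbf{442}, 259 (1995).
\bibitem{Corsi} A. Corsi and P. M\'esz\'aros, Astrophys. J. \textbf{702}, 1171 (2009).
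\bibitem{Passamonti} A. Passamonti, E. Gaertig, K. D. Kokkotas, and D. Doneva, Phys. Rev. D \textbf{87}, 084010 (2013).
\bibitem{DKP} D. D. Doneva, K. D. Kokkotas, and P. Pnigouras, Phys. Rev. D \textbf{92}, 104040 (2015).
\bibitem{Zink} B. Zink, O. Korobkin, E. Schnetter, and N. Stergioulas, Phys. Rev. D \textbf{81}, 084055 (2010).
\bibitem{KK} C. J. Kr\"uger and K. D. Kokkotas, Phys. Rev. Lett. \textbf{125}, 111106 (2020).
\bibitem{Kruger} C. J. Kr\"uger, arXiv:2612.28737.
\bibitem{GaoShibata} Y. Gao and M. Shibata, arXiv:2611.03986.
\bibitem{Thakur} P. Thakur, arXiv:2612.45933.
\bibitem{Owen98} B. J. Owen, L. Lindblom, C. Cutler, B. F. Schutz, A. Vecchio, and N. Andersson, Phys. Rev. D \textbf{58}, 084020 (1998).
\bibitem{OwenLindblom} B. J. Owen and L. Lindblom, Classical Quantum Gravity \textbf{19}, 1247 (2002).
\bibitem{Book} J. L. Friedman and N. Stergioulas, \emph{Rotating Relativistic Stars} (Cambridge University Press, 2013).
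\bibitem{Breu} C. Breu and L. Rezzolla, Mon. Not. R. Astron. Soc. \textbf{459}, 646 (2016).
\bibitem{Ajith} P. Ajith, Phys. Rev. D \textbf{84}, 084037 (2011).
\bibitem{Mishra} C. K. Mishra, K. G. Arun, B. R. Iyer, and B. S. Sathyaprakash, Phys. Rev. D \textbf{82}, 064010 (2010).
\bibitem{Alford} M. G. Alford and K. Schwenzer, Astrophys. J. \textbf{781}, 26 (2014).
\bibitem{PK} P. Pnigouras and K. D. Kokkotas, Phys. Rev. D \textbf{94}, 024053 (2016).
\bibitem{LVC} B. P. Abbott \emph{et al.}, Astrophys. J. \textbf{875}, 160 (2019).
\end{thebibliography}

\end{document}
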